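\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\def\E{\mathbf{E}}

\begin{document}

\title{A new bound for monochromatic double stars\\ in three colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as and S\'ark\"ozy showed that however the edges of the
complete graph on $n$ vertices are coloured with three colours, there
is a monochromatic double star on at least $4n/9$ vertices, and asked
whether $n/2$ can be guaranteed. We do not settle this, but we prove a
bound of $17n/35$, which is within $n/70$ of the value they proposed.
Our proof combines an identity for four-vertex subgraphs with the bound
on rainbow triangles of Balogh, Hu, Lidick\'y, Pfender, Volec, and
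Young.
\end{abstract}

\section{Introduction}

This paper concerns the three colour case of a question of Gy\'arf\'as
and S\'ark\"ozy \cite{GS} on monochromatic double stars. We begin with
the terminology needed to state it.

An \emph{$r$-colouring} of the complete graph $K_n$ assigns to each edge
a colour from $\{1,\ldots,r\}$. We write $N_c(v)$ for the set of
vertices joined to $v$ in colour $c$. A subgraph is
\emph{monochromatic} if its edges share a colour, and \emph{rainbow} if
no two of them do.

A \emph{double star} is a tree with an edge that meets all the other
edges, and a \emph{triple star} is a tree with a three-vertex path that
meets every edge. If $uv$ has colour $c$, then the largest monochromatic
double star centred on $uv$ has vertex set $N_c(u)\cup N_c(v)$. Finding
a large monochromatic double star is therefore a domination problem: we
want two vertices that dominate a large set in the colour of the edge
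between them.

Gy\'arf\'as \cite{Gy} proved that for $r\geq 2$ every $r$-colouring of
$K_n$ contains a monochromatic tree on at least $n/(r-1)$ vertices. For
three colours this cannot be improved when $4$ divides $n$. Split the
vertices into four equal classes, give each of the three ways of pairing
the classes its own colour, and use that colour on all edges between
paired classes. Whatever colours are used inside the classes, every
monochromatic component has $n/2$ vertices. We call these the
\emph{affine colourings}.

It is natural to ask how simple the tree can be. With two colours the
largest double star that can be guaranteed has $3n/4+o(n)$ vertices
\cite{EFGS}, well short of a spanning tree. Gy\'arf\'as and S\'ark\"ozy
asked whether this loss disappears once there are more colours.

\begin{question}[Gy\'arf\'as and S\'ark\"ozy \cite{GS}]\label{Q:GS}
For $r\geq 3$, does every $r$-colouring of $K_n$ contain a monochromatic
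double star on at least $n/(r-1)$ vertices?
\end{question}

They obtained the following lower bound, which for three colours is
$(4n+2)/9$.

\begin{theorem}[Gy\'arf\'as and S\'ark\"ozy \cite{GS}]
For $r,n\geq 2$, every $r$-colouring of $K_n$ contains a monochromatic
double star on at least $(n(r+1)+r-1)/r^2$ vertices.
\end{theorem}

S\'ark\"ozy \cite{Sa} later raised the coefficient of $n$ by a small
constant, and for three colours we know of no further improvement. The
full value $n/(r-1)$ has been reached with less restricted subgraphs.
Ruszink\'o \cite{Ru} achieved it with a subgraph of diameter at most
five, and Letzter \cite{Le} with a triple star when $r\geq3$.

Our main result closes about three quarters of the gap between $4/9$ and
$1/2$. It stops short of answering Question \ref{Q:GS} for $r=3$.

\begin{theorem}\label{THM:Main}
Every $3$-colouring of $K_n$ with $n\geq 2$ contains a monochromatic
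double star on more than $17n/35>0.4857n$ vertices.
\end{theorem}

We show that a colouring with only small double stars has more rainbow
triangles than the following theorem allows.

\begin{theorem}[Balogh, Hu, Lidick\'y, Pfender, Volec, and Young
\cite{BHL}]\label{THM:Rainbow}
Every $3$-colouring of $K_N$ contains at most $(2/5+o(1))\binom N3$
rainbow triangles, where $o(1)$ tends to zero as $N\to\infty$.
\end{theorem}

Our argument is a flag algebra calculation in the sense of Razborov
\cite{Ra}, small enough to be done by hand. Two techniques are borrowed.
Rather than averaging the constraint at each edge directly, we first
multiply it by a non-negative local density. This device is due to
Hladk\'y, Kr\'al', and Norin \cite{HKN}, and was applied to domination
by Baber and Talbot \cite{BT}. To avoid error terms we use a finite form
of the blow-up of Kr\'al', Liu, Sereni, Whalen, and Yilma \cite{KLS},
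also used in \cite{BT}, in which each class receives only colours
already present at the vertex it replaces. The main new step is the
identity in Lemma \ref{LEM:K4}, which lets us control the resulting
quadratic terms.

\section{Proof of Theorem \ref{THM:Main}}\label{SEC:Proof}

Throughout, we fix $\delta\in[2/5,1/2]$ and a $3$-colouring $\chi$ of a
complete graph with vertex set $V$, where $|V|=n\geq2$, in which every
monochromatic double star has at most $\delta n$ vertices. A
counterexample to Theorem \ref{THM:Main} is such a colouring with
$\delta=17/35$. We will bound its density of rainbow triangles from
above and from below, and find that the two bounds are incompatible.

It is convenient to colour loops as well. For each $v\in V$ let
$\chi(v,v)$ be the colour of some edge at $v$, and from now on let
\[
N_c(v)=\{x\in V:\chi(v,x)=c\}.
\]
For $S\subseteq V$ put $\mu(S)=|S|/n$, and let $d_c(v)=\mu(N_c(v))$.
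Thus $d_1(v)+d_2(v)+d_3(v)=1$. The letters $i,j,k$ always denote the
three colours in some order.

\begin{lemma}\label{LEM:Loops}
If $u,v\in V$, not necessarily distinct, and $\chi(u,v)=c$, then
\[
\mu(N_c(u)\cup N_c(v))\leq\delta.
\]
\end{lemma}

\begin{proof}
If $u\neq v$ then the edge $uv$ already places both $u$ and $v$ in the
union. So the loops add nothing, and the union is the vertex set of a
monochromatic double star. If $u=v$, choose $w\neq u$ with
$\chi(u,w)=c$ and apply the first case to $u$ and $w$.
\end{proof}

All random vertices below are chosen from $V$ uniformly and
independently, so repetitions are allowed. Let $\rho$ be the probability
that $\chi(u,v),\chi(u,x),\chi(v,x)$ are distinct for random $u,v,x$. If
two of the vertices coincide then so do two of these colours. Hence
$\rho=6T/n^3$, where $T$ is the number of rainbow triangles.

\begin{lemma}\label{LEM:Upper}
We have $\rho\leq 2/5$.
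\end{lemma}

\begin{proof}
Replace each vertex $v$ by a class of $m$ vertices. Give colour
$\chi(u,v)$ to every edge between the classes of $u$ and $v$, and colour
$\chi(v,v)$ to every edge inside the class of $v$. This colouring of
$K_{mn}$ has $Tm^3$ rainbow triangles. Now let $m\to\infty$ and apply
Theorem \ref{THM:Rainbow}.
\end{proof}

For the lower bound we first show that no colour is rare at any vertex.
The Cauchy--Schwarz step in the next proof is the bipartite double star
argument of Mubayi \cite{Mu} and of Liu, Morris, and Prince \cite{LMP}.

\begin{lemma}\label{LEM:Degree}
For every $v\in V$ and every colour $k$ we have $d_k(v)\geq 1-5\delta/3$.
\end{lemma}

\begin{proof}
Let $X=N_i(v)$ and $Y=N_j(v)$, and put $\alpha=\mu(X)$, $\beta=\mu(Y)$,
and $\sigma=\alpha+\beta$. We must show that $\sigma\leq5\delta/3$.
Lemma \ref{LEM:Loops} gives $\alpha,\beta\leq\delta$, so we may assume
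that $X$ and $Y$ are both non-empty. Let $\gamma n^2$ be the number of
edges of colour $k$ between $X$ and $Y$.

If $x\in X$ then $\chi(v,x)=i$, so $\mu(N_i(x)\setminus X)\leq
\delta-\alpha$ by Lemma \ref{LEM:Loops}. Likewise $\mu(N_j(y)\setminus
Y)\leq\delta-\beta$ for $y\in Y$. Discarding the edges of colours $i$
and $j$ between $X$ and $Y$ therefore leaves
\begin{equation}\label{EQN:Lower}
\gamma\geq\alpha\beta-\alpha(\delta-\alpha)-\beta(\delta-\beta)
=\sigma(\sigma-\delta)-\alpha\beta.
\end{equation}

On the other hand $X$ and $Y$ are disjoint, so every edge $xy$ of colour
$k$ with $x\in X$ and $y\in Y$ satisfies
\[
\mu(N_k(x)\cap Y)+\mu(N_k(y)\cap X)\leq\delta.
\]
Summing over these edges and dividing by $n^2$ gives
\[
\frac1n\sum_{x\in X}\mu(N_k(x)\cap Y)^2+
\frac1n\sum_{y\in Y}\mu(N_k(y)\cap X)^2\leq\delta\gamma.
\]
By the Cauchy--Schwarz inequality the left hand side is at least
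$\gamma^2/\alpha+\gamma^2/\beta$, and so
\begin{equation}\label{EQN:Upper}
\gamma\leq\delta\alpha\beta/\sigma.
\end{equation}
Combining (\ref{EQN:Lower}) and (\ref{EQN:Upper}) with
$\alpha\beta\leq\sigma^2/4$ we obtain
\[
\sigma(\sigma-\delta)\leq\alpha\beta\,\frac{\sigma+\delta}{\sigma}
\leq\frac{\sigma(\sigma+\delta)}4,
\]
which rearranges to $\sigma\leq5\delta/3$.
\end{proof}

The colour degrees will enter the calculation through
\[
e_2=\E[d_1d_2+d_1d_3+d_2d_3]\qquad\text{and}\qquad e_3=\E[d_1d_2d_3],
\]
where the degrees are those of a single random vertex.

\begin{corollary}\label{COR:Degree}
We have
\[
4e_3-\frac43e_2\geq-\frac8{27}-\left(\frac{5\delta-2}3\right)^3.
\]
\end{corollary}

\begin{proof}
At any vertex the three numbers $d_c-1/3$ sum to zero. If their product
is negative then one of them equals $-w$ for some $w>0$, and the other
two are positive with sum $w$. The product is then at least $-w^3/4$,
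and Lemma \ref{LEM:Degree} gives $w\leq(5\delta-2)/3$. As
$\delta\geq2/5$, in every case
\[
4\prod_{c=1}^3\left(d_c-\frac13\right)\geq
-\left(\frac{5\delta-2}3\right)^3.
\]
The expectation of the left hand side is $4e_3-4e_2/3+8/27$.
\end{proof}

\subsection{Counting on four vertices}

For $u,v\in V$ and colours $c,c'$ let
\[
M_{cc'}=M_{cc'}(u,v)=\mu(N_c(u)\cap N_{c'}(v)).
\]
When $\chi(u,v)=k$ we define
\[
a=a(u,v)=M_{ii}+M_{jj}\qquad\text{and}\qquad b=b(u,v)=M_{ij}+M_{ji}.
\]
Between them $a$ and $b$ account for all the vertices outside the double
star at $uv$, so
\begin{equation}\label{EQN:Missed}
a+b=1-\mu(N_k(u)\cup N_k(v))\geq1-\delta.
\end{equation}
Expectations involving $a$ and $b$ are over random $u$ and $v$.

\begin{lemma}\label{LEM:First}
We have $\E[b]=\rho$ and $\E[a]=e_2-\rho/2$.
\end{lemma}

\begin{proof}
The first equation is the definition of $\rho$. For the second, take
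random $u,v,x$ and note that $\chi(u,v)\neq\chi(u,x)$ with probability
$2e_2$. This event splits into three according to $\chi(v,x)$. That
colour is the third one with probability $\rho$, and equals $\chi(u,x)$
with probability $\E[a]$. Interchanging $v$ and $x$ shows that it equals
$\chi(u,v)$ with probability $\E[a]$ too. Hence $2e_2=\rho+2\E[a]$.
\end{proof}

Since $e_2\leq1/3$, averaging (\ref{EQN:Missed}) gives
$1-\delta\leq1/3+\rho/2$, and so $\delta\geq7/15$ by Lemma
\ref{LEM:Upper}. To go further we need information about the second
moments of $a$ and $b$.

In a $3$-coloured $K_4$, call a $4$-cycle \emph{split} if it can be
labelled $uxvy$ so that $ux$ and $uy$ have one colour $i$, while $vx$
and $vy$ have another colour $j$. We call $uv$ its \emph{main diagonal},
$xy$ its \emph{cross diagonal}, and $k$ its \emph{missing colour}. These
do not depend on the labelling.

\begin{lemma}\label{LEM:K4}
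Suppose a $3$-coloured $K_4$ contains $t$ rainbow triangles and $s$
rainbow stars with three edges. Let $p$ be the number of split cycles
whose main diagonal has the missing colour, and $q$ the number whose
cross diagonal has the missing colour. Then
\[
t-s=2(p-q).
\]
\end{lemma}

\begin{proof}
A \emph{transversal} consists of one edge from each of the three perfect
matchings of $K_4$. The eight transversals are the four triangles and
the four stars. Changing the edge chosen from one matching turns a
triangle into a star, and a star into a triangle. Every $4$-cycle is the
union of two of the matchings, and its diagonals form the third. It is
split precisely when both of its matchings carry the same two distinct
colours.

Suppose some matching is monochromatic. Changing the edge chosen from it
pairs the rainbow triangles with the rainbow stars, so $t=s$. Any split
cycle has this matching as its diagonals, so $p=q$ as well.

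We may therefore assume that each matching carries a pair of distinct
colours. If the three pairs are all equal then one colour is absent and
$t=s=p=q=0$. If they are all different then no cycle is split. In this
case there are exactly two rainbow transversals, and they differ in all
three matchings, so $t=s=1$.

Finally, suppose exactly two of the pairs are equal. Then there is a
unique split cycle $uxvy$, with missing colour $k$ say. A rainbow
transversal consists of a diagonal of colour $k$ together with either
$\{ux,vx\}$ or $\{uy,vy\}$. With $uv$ these give two triangles, and with
$xy$ they give two stars. Hence $t=2p$ and $s=2q$.
\end{proof}

\begin{corollary}\label{COR:Second}
We have $\E[a^2-b^2]\geq4e_3-2\rho/3$.
\end{corollary}

\begin{proof}
Choose random $v_1,v_2,v_3,v_4$, and apply Lemma \ref{LEM:K4} to the
complete graph on $\{1,2,3,4\}$ in which the edge $lm$ has colour
$\chi(v_l,v_m)$. We have $\E[t]=4\rho$. Each of the four stars is
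rainbow with probability $6e_3$, so $\E[s]=24e_3$.

Now fix one of the six edges, and condition on the two random vertices
at its ends. Let $k$ be its colour. It is the main diagonal of a split
cycle with missing colour $k$ with probability $M_{ij}^2+M_{ji}^2$, and
the cross diagonal of such a cycle with probability $2M_{ii}M_{jj}$.
Since
\[
M_{ij}^2+M_{ji}^2\geq b^2/2\qquad\text{and}\qquad
2M_{ii}M_{jj}\leq a^2/2,
\]
we get $\E[p]\geq3\E[b^2]$ and $\E[q]\leq3\E[a^2]$. Therefore
\[
4\rho-24e_3=2\E[p-q]\geq6\E[b^2-a^2],
\]
as required.
\end{proof}

We can now give the lower bound on $\rho$.

\begin{lemma}\label{LEM:Lower}
If $\eta=\delta-1/3$ then
\[
\eta^2+2\eta\rho\geq\frac4{27}-\left(\frac{5\delta-2}3\right)^3.
\]
\end{lemma}

\begin{proof}
Let $u,v\in V$ and $k=\chi(u,v)$. By (\ref{EQN:Missed}) we have
$a+b\geq2/3-\eta$. By (\ref{EQN:Missed}), Lemma \ref{LEM:Degree}, and
the assumption $\delta\leq1/2$, we also have
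\[
a-b\leq a+b\leq1-d_k(u)\leq\frac{5\delta}3\leq\frac23+\eta.
\]
Multiplying the two constraints gives
\[
\left(a+b-\frac23+\eta\right)\left(\frac23+\eta-a+b\right)\geq0,
\]
that is,
\[
a^2-b^2\leq\frac43a-\frac49+2\eta b+\eta^2.
\]
Take expectations, using Corollary \ref{COR:Second} on the left and
Lemma \ref{LEM:First} on the right. This yields
\[
4e_3-\frac23\rho\leq\frac43e_2-\frac23\rho-\frac49+2\eta\rho+\eta^2.
\]
Hence $\eta^2+2\eta\rho\geq4/9+4e_3-4e_2/3$, and Corollary
\ref{COR:Degree} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Main}]
Suppose there is a counterexample, and take $\delta=17/35$. Then
$\eta=16/105$ and $(5\delta-2)/3=1/7$. Lemmas \ref{LEM:Upper} and
\ref{LEM:Lower} give
\[
\frac4{27}-\frac1{343}\leq\left(\frac{16}{105}\right)^2+
\frac45\cdot\frac{16}{105}=\frac{64}{441}=\frac4{27}-\frac4{1323}.
\]
This is false, because $1/343=4/1372<4/1323$.
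\end{proof}

Theorem \ref{THM:Rainbow} is the only result we have quoted, and its
proof is computer assisted. A weaker bound can be had without it. The
right hand side of (\ref{EQN:Upper}) is at most $\delta\sigma/4$.
Summing over the three colours $k$ and averaging over $v$ shows that
$\rho\leq\delta$. With this in place of Lemma \ref{LEM:Upper}, Lemma
\ref{LEM:Lower} excludes $\delta=7/15$.

\section{Open problems}

The main problem left open is whether $17/35$ can be replaced by $1/2$.
One difficulty is visible in the affine colourings. An edge inside a
class may lie at the centre of a double star with far fewer than $n/2$
vertices. An averaging argument that reaches $1/2$ must then give such
edges no weight, even though the colouring inside a class is arbitrary.

The next lemma isolates a single configuration that obstructs such an
argument. We keep the assumptions and notation of Section
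\ref{SEC:Proof}. Let $\tau$ be the probability that three random
vertices form a rainbow triangle and a fourth random vertex is joined to
all three in one colour.

\begin{lemma}\label{LEM:Apex}
We have $\tau\geq3(1-2\delta)\rho$.
\end{lemma}

\begin{proof}
We may assume $\rho>0$. Choose random $v_1,v_2,v_3,y$, and condition on
the event that $\chi(v_i,v_j)=k$ whenever $\{i,j,k\}=\{1,2,3\}$. Define
$f:\{1,2,3\}\to\{1,2,3\}$ by $f(i)=\chi(v_i,y)$. By symmetry $f$ is
constant with probability $\tau/\rho$.

Let $x$ be the number of colours $k$ with $k\in\{f(i),f(j)\}$. This
counts the double stars centred on edges of the triangle that contain
$y$, so $\E[x]\leq3\delta$. Let $z$ be the number of pairs $\{i,j\}$
fixed pointwise by $f$, and $z'$ the number of pairs interchanged by
$f$. Note that $z'\leq1$.

We claim that $2x+z-z'\geq3$ unless $f$ is constant, when the value is
$2$. If $f$ has three fixed points then $(x,z,z')=(0,3,0)$, and if it
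has two then $(x,z,z')=(1,1,0)$. If it has at most one then either
$x\geq2$, or $f$ is constant and $(x,z,z')=(1,0,0)$. This proves the
claim, and so
\[
6\delta+\E[z-z']\geq3-\tau/\rho.
\]

It remains to check that $\E[z]\leq\E[z']$. Given $v_i$ and $v_j$, our
conditioning requires $v_k$ to lie in $N_j(v_i)\cap N_i(v_j)$. Hence the
contributions of $\{i,j\}$ to $\E[z]$ and $\E[z']$ are the same positive
multiple of
\[
\sum_{\chi(u,v)=k}M_{ij}M_{ji}\qquad\text{and}\qquad
\sum_{\chi(u,v)=k}M_{ji}^2
\]
respectively, the sums being over ordered pairs $(u,v)$. Interchanging
$u$ and $v$ shows that the second sum equals
$\sum(M_{ij}^2+M_{ji}^2)/2$, which is at least the first.
\end{proof}

This gives the full bound for two classes of colourings.

\begin{corollary}
A $3$-colouring of $K_n$ with $n\geq2$ contains a monochromatic double
star on at least $n/2$ vertices if either
\begin{enumerate}
\item[(i)] it has fewer than $25n^3/432$ rainbow triangles, or
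\item[(ii)] no vertex is joined in a single colour to all three vertices
of a rainbow triangle.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose there is no such double star. Lemma \ref{LEM:Lower} with
$\delta=1/2$ gives
\[
\frac1{36}+\frac\rho3\geq\frac4{27}-\frac1{216}.
\]
Thus $\rho\geq25/72$, and (i) fails. Our assumptions also hold for some
$\delta<1/2$, so $\tau>0$ by Lemma \ref{LEM:Apex}. The fourth vertex in
the definition of $\tau$ cannot belong to the triangle, since each
vertex of a rainbow triangle sends different colours to the other two.
Hence (ii) fails as well.
\end{proof}

A counterexample to the three colour case of Question \ref{Q:GS} would
thus have rainbow triangle density $\rho$ between $25/72$ and $2/5$. It
would be interesting to know whether such a colouring must be close
enough to an affine colouring for a stability argument to finish the
problem.

\begin{thebibliography}{99}

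\bibitem{BT} R. Baber and J. Talbot, A solution to the 2/3 conjecture,
\emph{SIAM J. Discrete Math.} 28 (2014).

\bibitem{BHL} J. Balogh, P. Hu, B. Lidick\'y, F. Pfender, J. Volec, and
M. Young, Rainbow triangles in three-colored graphs, \emph{J. Combin.
Theory Ser. B} 126 (2017).

\bibitem{EFGS} P. Erd\H os, R. Faudree, A. Gy\'arf\'as, and R. H.
Schelp, Domination in colored complete graphs, \emph{J. Graph Theory} 13
(1989).

\bibitem{Gy} A. Gy\'arf\'as, Partition coverings and blocking sets in
hypergraphs (in Hungarian), \emph{Commun. Comput. Autom. Inst. Hungar.
Acad. Sci.} 71 (1977).

\bibitem{GS} A. Gy\'arf\'as and G. N. S\'ark\"ozy, Size of monochromatic
double stars in edge colorings, \emph{Graphs Combin.} 24 (2008).

\bibitem{HKN} J. Hladk\'y, D. Kr\'al', and S. Norin, Counting flags in
triangle-free digraphs, \emph{Combinatorica} 37 (2017).

\bibitem{KLS} D. Kr\'al', C.-H. Liu, J.-S. Sereni, P. Whalen, and Z. B.
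Yilma, A new bound for the 2/3 conjecture, \emph{Combin. Probab.
Comput.} 22 (2013).

\bibitem{Le} S. Letzter, Large monochromatic triple stars in edge
colourings, \emph{J. Graph Theory} 80 (2015).

\bibitem{LMP} H. Liu, R. Morris, and N. Prince, Highly connected
monochromatic subgraphs of multicolored graphs, \emph{J. Graph Theory}
61 (2009).

\bibitem{Mu} D. Mubayi, Generalizing the Ramsey problem through
diameter, \emph{Electron. J. Combin.} 9 (2002).

\bibitem{Ra} A. A. Razborov, Flag algebras, \emph{J. Symbolic Logic} 72
(2007).

\bibitem{Ru} M. Ruszink\'o, Large components in $r$-edge-colorings of
$K_n$ have diameter at most five, \emph{J. Graph Theory} 69 (2012).

\bibitem{Sa} G. N. S\'ark\"ozy, Improved monochromatic double stars in
edge colorings, \emph{Graphs Combin.} 38 (2022).

\end{thebibliography}

\end{document}
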